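\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\conj}[1]{\overline{#1}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\title{\textsc{The maximal valence of polyanalytic polynomials}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A polynomial of degree $n$ in $z$ and degree $m<n$ in $\conj z$ with finitely
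many zeros has at most $\min\{n^2+m^2,\,(4m+1)n-5m\}$ zeros, by a recent theorem
of Lundberg, Rosen and Zhang. We prove that for every $m$ the second bound is
attained for all large multiples $n$ of $m$, and that the first is attained
whenever $n\le 2m$. Moreover, the minimum is the asymptotic value of the maximal
valence as $n\to\infty$, uniformly in $m$, in both ranges $n\le 3m$ and
$n\ge 7m$. Our constructions split the zeros of extremal rational harmonic
mappings with the Chebyshev polynomials of the deltoid.
\end{abstract}

\section{Introduction}

How many pre-images can a point have under a polynomial in $z$ and $\conj z$?
This question goes back to Sheil-Small~\cite{SheilSmall}. It has been studied
mostly for harmonic polynomials $p(z)+\conj{q(z)}$, in connection with
Wilmshurst's conjecture~\cite{Wilmshurst,KS,LLL}, and for rational harmonic
mappings $r(z)-\conj z$, which model gravitational lenses. If $\deg(r)=n\ge2$,
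the latter have at most $5n-5$ zeros by Khavinson and Neumann~\cite{KN}, and
Rhie~\cite{Rhie} showed that this number occurs. S\`ete and Zur~\cite{SZ21}
expressed the number of pre-images under a harmonic mapping through its
caustics, and found all possible numbers of zeros of harmonic polynomials of a
given degree.

After clearing denominators, both classes consist of \emph{polyanalytic
polynomials}
\begin{equation}\label{eqn:poly}
F(z)=\sum_{a=0}^n\sum_{b=0}^m c_{ab}\,z^a\conj z^{\,b};
\end{equation}
see~\cite{KLP,SZ24}. For $n>m\ge1$, let $V_{n,m}$ be the largest number of
distinct zeros of such an $F$ with degree $n$ in $z$, degree $m$ in $\conj z$,
and finitely many zeros. Since we may subtract a constant from $F$, this is also
the largest finite number of pre-images of a point. Using the
Kronheimer--Mrowka theorem, Lundberg, Rosen and Zhang~\cite[Thm.~1.1 and the
paragraph following it]{LRZ} proved that
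\begin{equation}\label{eqn:upper}
V_{n,m}\le U_{n,m}:=\min\{\,n^2+m^2,\ (4m+1)n-5m\,\}.
\end{equation}
The first term is the B\'ezout bound from~\cite{KLP}. The second answers
Eremenko's question whether $V_{n,m}\le A_mn+B_m$ for some constants $A_m,B_m$.

For $m=1$, equality in~\eqref{eqn:upper} holds by Rhie's construction. For fixed
$m\ge2$ and large $n$, the examples in~\cite[Sect.~4]{LRZ} have $(4m+1)(n-m)$
zeros. They determine the slope $A_m$, but miss the bound by $4m(m-1)$. This gap
has the order of $U_{n,m}$ itself when $n$ and $m$ are comparable. Here we
address the sharpness of~\eqref{eqn:upper}, with the following results.

(1) In Section~\ref{sect:exact} we prove the analogue of Rhie's theorem for
every $m$: if $n$ is a sufficiently large multiple of $m$, then
\begin{equation*}
V_{n,m}=(4m+1)n-5m;
\end{equation*}
see Theorem~\ref{thm:exact}. Hence the optimal constants in Eremenko's problem
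are $A_m=4m+1$ and $B_m=-5m$.

(2) In Section~\ref{sect:large} we let both degrees grow and drop the
divisibility condition. We show that $V_{n,m}=(4+o(1))\,mn$ as $m\to\infty$,
uniformly for $n\ge7m$; see Theorem~\ref{thm:large}.

(3) In Section~\ref{sect:balanced} we prove that $V_{n,m}=n^2+m^2$ for $n\le2m$,
and that $V_{n,m}=n^2+m^2-O(m)$ for $n\le3m$; see Theorem~\ref{thm:balanced}.
Altogether, $V_{n,m}/U_{n,m}\to1$ as $n\to\infty$, uniformly in $m$, outside the
range $3m<n<7m$; see Corollary~\ref{cor:all}. We do not settle the problem
inside this range.

Our constructions start from a polynomial $f$ that is linear in $\conj z$ and
has many zeros. At each of them $f^m$ vanishes to order $m$, and a small
perturbation of $f^m$ can split this zero into $m^2$ zeros. We do this with a
local model that has degree only $m/2$ in the conjugate variable. It is
therefore cheap enough to be installed at almost all the zeros where it is
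needed, at the same time.

\section{Preliminaries}\label{sect:prelim}

We collect three tools: perturbation of zeros, extremal rational harmonic
mappings, and the Chebyshev polynomials of the deltoid.

\subsection{Non-singular zeros}

A zero of a smooth function $F:\C\to\C$ is \emph{non-singular} if the Jacobian
$\abs{\partial_zF}^2-\abs{\partial_{\conj z}F}^2$ does not vanish there.
Equivalently, $dF$ and $d\conj F$ form a basis of the complex-valued $1$-forms
at this point. A polynomial in $z,\conj z$ of total degree $d$ has at most $d^2$
non-singular zeros, by B\'ezout's theorem.

We use the following consequence of the implicit function theorem throughout.
If polynomials $F_\eps$ in $z,\conj z$ of bounded degree converge locally
uniformly to $F$ as $\eps\to0$, then every non-singular zero of $F$ is a limit
of non-singular zeros of $F_\eps$.

\begin{definition}
Let $\cP_{n,m}$ be the space of complex polynomials $F(z,w)$ with
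$\deg_z(F)\le n$ and $\deg_w(F)\le m$. For $0\le\gamma<1$, let $W_\gamma(n,m)$
be the largest number of non-singular zeros of
\begin{equation*}
z\mapsto F(z,\conj z+\gamma z),\qquad F\in\cP_{n,m}.
\end{equation*}
\end{definition}

Once $\gamma$ is fixed, we regard $F\in\cP_{n,m}$ as a function on $\C$ in this
way. The case $\gamma=0$ is~\eqref{eqn:poly}, and $\gamma>0$ is needed only in
Section~\ref{sect:large}. Clearly $W_\gamma(n,m)$ is non-decreasing in $n$ and
$m$. Moreover,
\begin{equation}\label{eqn:VW}
V_{n,m}\ge W_0(n,m),\qquad n>m\ge1.
\end{equation}
Indeed, adding a small multiple of $z^n\conj z^{\,m}$ makes the degrees exact.
By Sard's theorem, we can then subtract a small constant so that all zeros are
non-singular, and hence finite in number. Neither step destroys a non-singular
zero.

\subsection{Rational harmonic mappings}

Let $r$ be a rational function and $0\le\gamma<1$. Write $r(z)+\gamma z=P(z)/Q(z)$
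with coprime polynomials $P,Q$, and suppose that
$q=\max\{\deg(P),\deg(Q)\}\ge1$. Then
\begin{equation}\label{eqn:base}
f(z,w)=Q(z)w-P(z)\in\cP_{q,1}
\quad\text{satisfies}\quad
f(z,\conj z+\gamma z)=Q(z)\big(\conj z-r(z)\big).
\end{equation}
At a zero of $f$ we have $Q\ne0$ and $w=P/Q$.

\begin{lemma}\label{lem:interpolation}
Let $i\ge1$. For every polynomial $H(z)$ of degree at most $2iq$ there is
$g\in\cP_{iq,i}$ with $Q^i\,g(z,P/Q)=H$. In particular, the values of
$g\in\cP_{3q,3}$ can be prescribed at any $6q+1$ or fewer zeros of $f$.
\end{lemma}

\begin{proof}
Suppose that $\deg(Q)=q$; the case $\deg(P)=q$ is symmetric. Choose $H_1$ of
degree less than $iq$ with $H_1P^i\equiv H$ modulo $Q^i$. Then
$H_2=(H-H_1P^i)/Q^i$ has degree at most $iq$, and $g=H_1w^i+H_2$ is as required.
\end{proof}

The zeros of $r(z)-\conj z$ are the fixed points of the anti-holomorphic map
$\conj r$. We call $\abs{r'(z_0)}$ the \emph{multiplier} of a fixed point $z_0$.
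It is invariant under M\"obius conjugation of $\conj r$, and is therefore also
defined at $\infty$. A fixed point is \emph{attracting} if its multiplier is less
than $1$, and \emph{repelling} if it is greater than $1$. These are the
non-singular zeros.

For every $d\ge2$ there is a rational function $r$ of degree $d$ such that
$r(z)-\conj z$ has $5d-5$ non-singular zeros; see~\cite{Rhie,BHJR}. A standard
quasi-conformal deformation (see, e.g.,~\cite[Ch.~4]{BF}) lets us prescribe the
attracting multipliers as well.

\begin{lemma}\label{lem:multipliers}
Let $d\ge2$, $0\le s\le2d-2$ and $0<\gamma_1,\dots,\gamma_s<1$. There is a
rational function $r$ of degree $d$ such that $\conj r$ has $2d-2$ attracting and
$3d-3$ repelling fixed points in $\widehat\C$, and $s$ of these have the
multipliers $\gamma_1,\dots,\gamma_s$.
\end{lemma}

\begin{proof}
Start with an $r$ that has $5d-5$ non-singular zeros. By~\cite{KN}, applied after
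a M\"obius conjugation, $\conj r$ has no further fixed points in $\widehat\C$.
We may assume that $r(\infty)$ is finite. By the argument principle (see,
e.g.,~\cite[Sect.~2.2]{SZ21}), there are $d-1$ more repelling than attracting
fixed points, which gives the stated numbers. After adding a small constant to
$r$, no multiplier is zero.

Near an attracting fixed point with multiplier $\kappa$, the Koenigs coordinate
$\zeta$ of the second iterate can be chosen so that $\conj r$ becomes
$\zeta\mapsto\kappa\conj\zeta$. The quasi-conformal map
$\zeta\mapsto\zeta\abs\zeta^{\alpha-1}$ with $\kappa^\alpha=\gamma_l$ conjugates
this to $\zeta\mapsto\gamma_l\conj\zeta$. Pull back the standard conformal
structure by this map, and spread it over the basin of the fixed point by
$\conj r$. We do so in $s$ different basins and keep the standard structure
elsewhere. The result is an invariant structure of bounded dilatation. By the
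measurable Riemann mapping theorem, $\conj r$ is quasi-conformally conjugate to an
anti-holomorphic map of degree $d$ with the required multipliers. Being attracting
or repelling is invariant under topological conjugacy~\cite[\S8]{Milnor}.
\end{proof}

\subsection{Chebyshev polynomials of the deltoid}

Let $S_d(e_1,e_2,e_3)$ be the sum of the $d$th powers of the roots of
$\xi^3-e_1\xi^2+e_2\xi-e_3$. For instance, $S_2=e_1^2-2e_2$ and
$S_3=e_1^3-3e_1e_2+3e_3$. The polynomial $S_d$ is a linear combination of the
monomials $e_1^ae_2^be_3^c$ with $a+2b+3c=d$, so that
\begin{equation}\label{eqn:homogeneous}
S_d(\rho e_1,\rho^2e_2,\rho^3e_3)=\rho^d\,S_d(e_1,e_2,e_3).
\end{equation}
The functions $S_d(x,\conj x,1)$ are the Chebyshev polynomials of the deltoid,
and the next lemma is classical; see~\cite{Koornwinder,HW}.

\begin{lemma}\label{lem:chebyshev}
Let $d\ge1$. Then $x\mapsto S_d(x,\conj x,1)$ has $d^2$ non-singular zeros, and
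$x\mapsto S_d(x,1,0)$ has $d$ non-singular zeros.
\end{lemma}

\begin{proof}
On the torus $\{\xi\in\C^3:\abs{\xi_j}=1,\ \xi_1\xi_2\xi_3=1\}$ let
$\pi(\xi)=\xi_1+\xi_2+\xi_3$. The $\xi_j$ are the roots of
$\xi^3-x\xi^2+\conj x\xi-1$ with $x=\pi(\xi)$. Hence $\pi$ identifies only
permutations, and
\begin{equation*}
S_d\big(\pi(\xi),\conj{\pi(\xi)},1\big)=\pi(\xi_1^d,\xi_2^d,\xi_3^d).
\end{equation*}
The image of $d\pi$ is spanned by $i(\xi_1-\xi_3)$ and $i(\xi_2-\xi_3)$. Thus
$\pi$ is a local diffeomorphism where the $\xi_j$ are distinct. It vanishes at
the six permutations of the cube roots of unity. These have $6d^2$ pre-images
under the covering $\xi\mapsto(\xi_1^d,\xi_2^d,\xi_3^d)$, all with distinct
coordinates. Their images under $\pi$ are $d^2$ non-singular zeros.

The second claim follows from $S_d(2\cos\theta,1,0)=2\cos(d\theta)$.
\end{proof}

\section{The exact maximal valence}\label{sect:exact}

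In this section $\gamma=0$. We first reduce equality in~\eqref{eqn:upper} to the
existence of a pair of polynomials of degrees one and two in $\conj z$, and then
construct such pairs.

\subsection{Splitting the zeros}

\begin{proposition}\label{prop:splitting}
For every $m\ge1$ there is $\delta_m>0$ with the following property. Let
$f\in\cP_{q,1}$ be as in~\eqref{eqn:base}, and let $Z$ be a set of $5q-5$
non-singular zeros of $f$. Suppose that $\phi\in\cP_{2q,2}$ vanishes at exactly
$4q$ points of $Z$, and that at each of them
\begin{equation}\label{eqn:tangent}
d\phi=\beta\,(d\conj f+\lambda\,df)
\quad\text{with some }\beta\ne0\text{ and }\abs\lambda<\delta_m.
\end{equation}
Then $W_0(qm,m)\ge4qm^2+(q-5)m$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:chebyshev}, there is $\delta_m>0$ such that
$S_m(x,\conj x+\lambda x,1)$ has at least $m^2$ non-singular zeros whenever
$\abs\lambda<\delta_m$.

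At each of the $4q$ common zeros, put $\sigma=\abs\beta e^{i\arg(\beta)/3}$, so
that $\beta\conj\sigma=\sigma^2$. By Lemma~\ref{lem:interpolation}, there is
$\chi\in\cP_{3q,3}$ which takes the value $\sigma^3$ at each of these points. For
$\eps>0$ define
\begin{equation*}
F_\eps=S_m(f,\eps\phi,\eps^3\chi)\in\cP_{qm,m}.
\end{equation*}
Let $z_0\in Z$, and let $L$ be the differential of $f$ at $z_0$. It is an
invertible $\R$-linear map of $\C$.

If $\phi(z_0)=0$, we substitute $z=z_0+L^{-1}(\eps\sigma x)$. Locally uniformly
in $x$,
\begin{align*}
f&=\eps\sigma\,(x+O(\eps)),\\
\eps\phi&=(\eps\sigma)^2\big(\conj x+\lambda(\sigma/\conj\sigma)\,x+O(\eps)\big),\\
\eps^3\chi&=(\eps\sigma)^3\,(1+O(\eps)).
\end{align*}
By~\eqref{eqn:homogeneous}, $(\eps\sigma)^{-m}F_\eps$ converges to
$S_m(x,\conj x+\lambda(\sigma/\conj\sigma)x,1)$. Hence $F_\eps$ has at least
$m^2$ non-singular zeros near $z_0$ for small $\eps$.

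If $\phi(z_0)\ne0$, we choose $\rho$ with $\rho^2=\eps\phi(z_0)$ and substitute
$z=z_0+L^{-1}(\rho x)$. Then $\rho^{-m}F_\eps$ converges to $S_m(x,1,0)$, which
gives $m$ non-singular zeros near $z_0$. There are $q-5$ such points in $Z$.
\end{proof}

\subsection{A suitable pair of polynomials}

By Lemma~\ref{lem:interpolation}, we can always make $\phi$ vanish at $4q$ points
of $Z$. The difficulty lies in the direction of $d\phi$
in~\eqref{eqn:tangent}. We use a rotationally symmetric $f$ of Rhie's type, which
is of the form used in~\cite[Sect.~4]{LRZ} with $m=1$.

\begin{proposition}\label{prop:pair}
Let $\delta>0$. For all sufficiently large $q$ there are $f$, $Z$ and $\phi$ as in
Proposition~\ref{prop:splitting}, with $\abs\lambda<\delta$
in~\eqref{eqn:tangent}.
\end{proposition}

\begin{proof}
Let $k=q-1$; all asymptotic statements refer to $k\to\infty$. With
\begin{equation*}
u=z^k,\qquad t=z\conj z,\qquad A=4-t,\qquad B=4t-1,
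\end{equation*}
define
\begin{equation*}
f=uA-B=(4z^k+1)-(z^{k+1}+4z)\,\conj z.
\end{equation*}
This has the form~\eqref{eqn:base} with $q=k+1$, and
\begin{equation}\label{eqn:sym_f}
f(1/z)=-f(z)/(ut).
\end{equation}

1.\ \emph{The zeros of $f$.} Write $z=\varrho e^{i\theta}$. On the rays
$e^{ik\theta}=\pm1$, the function $f$ is real. It converges exponentially fast to
$1-4\varrho^2$ for $1/4\le\varrho\le3/4$. Hence it has a zero at
$\varrho=\varrho_\pm$ with $k(\varrho_\pm-1/2)\to0$. This gives $2k$ \emph{inner
zeros}, at which
\begin{equation*}
t=t_\pm=\tfrac14+o(1),\qquad u=u_\pm=\pm2^{-k}(1+o(1)),\qquad B=uA.
\end{equation*}
By~\eqref{eqn:sym_f}, their reciprocals are $2k$ \emph{outer zeros}. The $k$th
roots of unity are zeros, too. Let $Z$ consist of these $5k=5q-5$ points.

We have $du/u=\frac k{2t}\,dt+ik\,d\theta$. At an inner zero, the forms
$\alpha_1=4\,dt$ and $\alpha_2=kuA\,d\theta$ are real and independent. Since
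$ku\to0$,
\begin{equation}\label{eqn:df}
df=uA\,\frac{du}u-(u+4)\,dt=-(1+o(1))\,\alpha_1+i\alpha_2.
\end{equation}
Hence the inner zeros are non-singular, and so are the outer zeros
by~\eqref{eqn:sym_f}. At a $k$th root of unity we have $\partial_zf=(3k-5)/z$ and
$\partial_{\conj z}f=-5z$. Therefore these zeros are non-singular for $k\ge4$, and
there
\begin{equation}\label{eqn:dz}
dz=\nu\,df+\nu'\,d\conj f,\qquad
\abs\nu=\frac{3k-5}{(3k-5)^2-25}=O(1/k),\qquad\nu'\ne0.
\end{equation}

2.\ \emph{A polynomial vanishing at the inner and outer zeros.} For real
$\mu,c$ let
\begin{equation*}
\Phi=u\,(AB+\mu t)-c\,(t^2+u^2).
\end{equation*}
Since $AB=-4t^2+17t-4$, we have
\begin{equation}\label{eqn:sym_Phi}
\Phi(1/z)=\Phi(z)/(ut)^2.
\end{equation}
The function $\Phi$ vanishes at all inner zeros if
\begin{equation*}
u_\pm^2(4-t_\pm)^2+\mu\,u_\pm t_\pm-c\,(t_\pm^2+u_\pm^2)=0.
\end{equation*}
Put $\mu=2^{-k}\mu'$ and $c=4^{-k}c'$, and multiply by $4^k$. The resulting linear
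system converges to $(15/4)^2\pm\mu'/4-c'/16=0$, which has the unique solution
$\mu'=0$, $c'=225$. Hence, for large $k$, there is a solution with
$\mu=o(2^{-k})$ and $c=O(4^{-k})$, which we fix. By~\eqref{eqn:sym_Phi}, $\Phi$
also vanishes at the outer zeros. At the $k$th roots of unity, $\Phi=9+o(1)$.

At an inner zero,
\begin{align*}
d\Phi&=\big(u^2A^2+\mu ut-2cu^2\big)\frac{du}u+\big(u(4A-B+\mu)-2ct\big)\,dt\\
&=uA\,\big((1+o(1))\,\alpha_1+i\,(1+o(1))\,\alpha_2\big).
\end{align*}
Comparing this with~\eqref{eqn:df}, we obtain
\begin{equation}\label{eqn:dPhi}
d\Phi=\mp B\,\big((1+o(1))\,d\conj f+o(1)\,df\big)
\end{equation}
with the upper sign. At an outer zero, $ut$ is real and $B(1/t)=A(t)/t=B(t)/(ut)$.
Thus~\eqref{eqn:sym_f} and~\eqref{eqn:sym_Phi} give~\eqref{eqn:dPhi} with the
lower sign. The error terms are uniform, because $f$ and $\Phi$ are invariant
under rotation by $2\pi/k$.

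3.\ \emph{Four more zeros.} For $j=1,\dots,4$, let $\omega_j$ be a $k$th root of
unity nearest to $i^j$, and let $\Pi(z)=\prod_j(z-\omega_j)$. Then
$\Pi(z)\to z^4-1$. With a polynomial $h(z)$ of degree at most $3$, define
\begin{equation*}
\phi=\Pi(z)\,z^{-2}\,\Phi+h(z)\,B\,f.
\end{equation*}
Since
\begin{equation*}
z^{-2}\Phi=z^{k-2}(AB+\mu t)-c\,(\conj z^{\,2}+z^{2k-2})\in\cP_{2k-2,2},
\end{equation*}
we have $\phi\in\cP_{2k+2,2}=\cP_{2q,2}$. In $Z$, the function $\phi$ vanishes
precisely at the inner zeros, the outer zeros and the $\omega_j$. These are
$4k+4=4q$ points.

At $\omega_j$ we have
\begin{equation*}
d\phi=\Pi'(\omega_j)\,\omega_j^{-2}\,\Phi(\omega_j)\,dz+3h(\omega_j)\,df.
\end{equation*}
By~\eqref{eqn:dz}, there are values $h(\omega_j)=O(1/k)$ for which the $df$
component vanishes. Then~\eqref{eqn:tangent} holds at $\omega_j$ with
$\lambda=0$. The interpolating polynomial $h$ has coefficients of size $O(1/k)$,
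because $\omega_j\to i^j$.

At an inner or outer zero, $\abs z$ tends to $1/2$ or $2$. Hence $h(z)\to0$, while
$\abs{\Pi(z)z^{-2}}\ge1$ for large $k$. By~\eqref{eqn:dPhi},
\begin{equation*}
d\phi=\Pi z^{-2}\,d\Phi+hB\,df
=\mp\Pi z^{-2}B\,\big((1+o(1))\,d\conj f+o(1)\,df\big).
\end{equation*}
This is~\eqref{eqn:tangent} with $\lambda=o(1)$.
\end{proof}

\begin{theorem}\label{thm:exact}
For every $m\ge1$ there is $q_0$ such that
\begin{equation*}
V_{n,m}=(4m+1)n-5m\qquad\text{for all }n=qm\text{ with integer }q\ge q_0.
\end{equation*}
The maximum is attained by a polynomial whose zeros are all non-singular.
\end{theorem}

\begin{proof}
We apply Proposition~\ref{prop:pair} with $\delta=\delta_m$. Then
Proposition~\ref{prop:splitting} and~\eqref{eqn:VW} give
\begin{equation*}
V_{n,m}\ge W_0(n,m)\ge4qm^2+(q-5)m=(4m+1)n-5m.
\end{equation*}
The reverse inequality is~\eqref{eqn:upper}. The last statement follows from the
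proof of~\eqref{eqn:VW}.
\end{proof}

\section{The maximal valence for large degrees}\label{sect:large}

We now treat arbitrary ratios $n/m\ge7$. An extremal $f\in\cP_{q,1}$ has $5q-5$
zeros, and only $4q$ of them were split completely in Section~\ref{sect:exact}. We
use the spare zeros to absorb the remainder of $n$ modulo $m$. At a spare zero we
meet a problem of the same kind with the roles of the degrees interchanged, and
with $\gamma>0$. This leads to a recursion in the manner of the Euclidean
algorithm.

\subsection{Combining local models}

If we allow four more degrees in $w$, no condition like~\eqref{eqn:tangent} is
needed.

\begin{proposition}\label{prop:gluing}
Let $\gamma$, $r$, $q$ and $f$ be as in~\eqref{eqn:base}. Let $z_1,\dots,z_{s+M}$
be distinct non-singular zeros of $f$, where $s\le2$ and $M\le4q$. Suppose that
$\gamma_l=\abs{r'(z_l)}\in\,]0,1[$ for $l\le s$. Then, for all integers $j\ge1$
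and $a_1,\dots,a_s\ge0$,
\begin{equation*}
W_\gamma\Big((j+4)q+\sum_{l=1}^sa_l,\ j+4\Big)\ge Mj^2+\sum_{l=1}^sW_{\gamma_l}(j,a_l).
\end{equation*}
\end{proposition}

\begin{proof}
Let $L_l$ be the differential of $f$ at $z_l$. By Lemma~\ref{lem:interpolation},
there are $\phi\in\cP_{2q,2}$ and $\theta_l\in\cP_{3q,3}$ with
\begin{equation*}
Q^2\phi(z,P/Q)=\prod_{l>s}(z-z_l),\qquad
\theta_l(z_l)=1,\qquad\theta_l(z_i)=0\quad(i\ne l).
\end{equation*}
Put
\begin{equation*}
v_l=\theta_l\prod_{i\le s,\ i\ne l}\Big(\frac{z-z_i}{z_l-z_i}\Big)^{a_i}.
\end{equation*}
We define one polynomial $F_l$ for each zero, depending on $\eps>0$.

Let $l>s$. The restriction of $\phi$ to the curve $w=P/Q$ has a simple zero at
$z_l$, so $df$ and $d\phi$ are linearly independent there. Hence some linear
combination $\phi_l\in\cP_{2q,2}$ of $f$ and $\phi$ satisfies $d\phi_l=d\conj f$
at $z_l$. We set
\begin{equation*}
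F_l=v_l\,S_j(f,\eps^2\phi_l,\eps^6).
\end{equation*}

Let $l\le s$ and $\mu=r'(z_l)$, so that $L_l(x)=Q(z_l)(\conj x-\mu x)$. Choose a
real $\vartheta$ with $\gamma_le^{2i\vartheta}=\conj\mu$. Then
\begin{equation*}
\zeta=e^{i\vartheta}(\conj x-\mu x)\quad\text{satisfies}\quad
\conj\zeta+\gamma_l\zeta=e^{-i\vartheta}(1-\gamma_l^2)\,x.
\end{equation*}
Thus $\zeta$ and $\conj\zeta+\gamma_l\zeta$ are non-zero constant multiples of
$L_l(x)$ and $x$. By the definition of $W_{\gamma_l}$, there are coefficients
$c_{eb}$, depending on $l$, such that
\begin{equation*}
H_l(x)=\sum_{e=0}^j\sum_{b=0}^{a_l}c_{eb}\,L_l(x)^e\,x^b
\end{equation*}
has $W_{\gamma_l}(j,a_l)$ non-singular zeros. Since $\phi(z_l)\ne0$, we can set
\begin{equation*}
F_l=v_l\sum_{e=0}^j\sum_{b=0}^{a_l}c_{eb}\,\eps^{\,j-e+a_l-b}\,f^e\,(z-z_l)^b
\Big(\frac{\phi}{\phi(z_l)}\Big)^{\lceil(j-e)/2\rceil}.
\end{equation*}

Let $F=\sum_lF_l$. We have $e+2\lceil(j-e)/2\rceil\le j+1$, and the factor
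$\theta_l$ adds $(3q,3)$ to the degrees. Hence $F$ has degree at most
$(j+4)q+\sum a_l$ in $z$ and at most $j+4$ in $w$. It remains to rescale $F$ at
each $z_i$. All estimates below are locally uniform in $x$.

Let $i>s$ and $z=z_i+L_i^{-1}(\eps^2x)$. Then $f$ and $\phi$ are $O(\eps^2)$, and
$v_l=O(\eps^2)$ for $l\ne i$. For $l>s$, $l\ne i$, we get $F_l=O(\eps^{2j+2})$
from~\eqref{eqn:homogeneous}. For $l\le s$, each term of $F_l$ is
\begin{equation*}
O\big(\eps^2\,\eps^{j-e}\,\eps^{2e}\,\eps^{j-e}\big)=O(\eps^{2j+2}).
\end{equation*}
Therefore $\eps^{-2j}F\to S_j(x,\conj x,1)$, and $F$ has $j^2$ non-singular zeros
near $z_i$ by Lemma~\ref{lem:chebyshev}.

Let $i\le s$ and $z=z_i+\eps x$. Then $f=O(\eps)$, and $v_l=O(\eps^{a_i+1})$ for
$l\ne i$. The factor multiplying $v_l$ in $F_l$ is $O(\eps^j)$. For $l>s$ this
follows from~\eqref{eqn:homogeneous}, and for $l\le s$ from
$\eps^{j-e}f^e=O(\eps^j)$. Therefore $\eps^{-j-a_i}F\to H_i(x)$, and $F$ has
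$W_{\gamma_i}(j,a_i)$ non-singular zeros near $z_i$.
\end{proof}

Define
\begin{equation*}
W(n,m)=\max_{0<\gamma<1}W_\gamma(n,m).
\end{equation*}
The maximum exists, since the numbers $W_\gamma(n,m)$ are bounded integers.

\begin{corollary}\label{cor:recursion}
Let $q\ge2$, $j\ge1$, $0\le s\le2$ and $a_1,\dots,a_s\ge0$ be integers, and let
$n=(j+4)q+\sum a_l$. Then:
\begin{enumerate}
\item $W(n,j+4)\ge4qj^2+\sum_lW(j,a_l)$, if $s\le q-1$;
\item $W_0(n,j+4)\ge4qj^2+\sum_lW(j,a_l)$, if $s\le q-5$.
\end{enumerate}
\end{corollary}

\begin{proof}
Choose $\gamma_l\in\,]0,1[$ with $W_{\gamma_l}(j,a_l)=W(j,a_l)$.

1.\ Take $r$ from Lemma~\ref{lem:multipliers} with $d=q+1$, and move a repelling
fixed point to $\infty$ by a M\"obius conjugation. After a further rotation,
$r(z)=-\gamma z+O(1)$ at $\infty$, where $1/\gamma>1$ is the multiplier of this
fixed point. Then $r(z)+\gamma z$ has degree $q$, and $f$ has $5q-1\ge4q+s$
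non-singular zeros. Proposition~\ref{prop:gluing} applies with $M=4q$.

2.\ Take $d=q$ and $\gamma=0$, and arrange that $\infty$ is not fixed. Now $f$ has
$5q-5\ge4q+s$ non-singular zeros, and we conclude in the same way.
\end{proof}

\subsection{Solving the recursion}

For $x\ge0$ let
\begin{equation*}
\Omega(x)=\liminf_{j\to\infty}\frac{W(j,\lfloor xj\rfloor)}{j^2}.
\end{equation*}
Suppose that $y=q+x_1+\dots+x_s$ with $x_l\ge0$, and let $n\ge ym$. We apply
Corollary~\ref{cor:recursion} with $j=m-4$ and $a_l=\lfloor x_lj\rfloor$, for
which $(j+4)q+\sum a_l\le n$. If $s\le q-1$, we obtain
\begin{equation}\label{eqn:recursion}
W(n,m)\ge\Big(4q+\sum_{l=1}^s\Omega(x_l)-o(1)\Big)m^2\qquad(m\to\infty).
\end{equation}
If $s\le q-5$, the same inequality holds for $W_0(n,m)$.

We work with the set
\begin{equation*}
G=\big[0,\tfrac13\big]\cup\big[\tfrac25,\tfrac7{17}\big]\cup\big[\tfrac37,\tfrac12\big].
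\end{equation*}
Every number in $[0,1]$ is a sum of two elements of $G$, because
\begin{equation}\label{eqn:sumset}
G+G\supseteq\big[0,\tfrac23\big]\cup\big[\tfrac37,\tfrac56\big]
\cup\big[\tfrac{29}{35},\tfrac{31}{34}\big]\cup\big[\tfrac67,1\big]=[0,1].
\end{equation}

\begin{lemma}\label{lem:omega}
We have $\Omega(x)\ge4x$ for all $x\in G$.
\end{lemma}

\begin{proof}
Let $D\in[0,4]$ be the smallest number such that $\Omega(x)\ge(4-D)x$ for all
$x\in G$. Let $x\in G$, $x\ne0$, and $y=1/x$. We claim that
\begin{equation*}
y=q+x_1+\dots+x_s,\qquad x_l\in G,\qquad q\ge2,\qquad s\le\min\{2,q-1\}.
\end{equation*}
If $x\le1/3$, take $q=\lfloor y\rfloor\ge3$ and use~\eqref{eqn:sumset}. If
$x\in[\frac25,\frac7{17}]$, then $y-2\in[\frac37,\frac12]$. If
$x\in[\frac37,\frac12]$, then $y-2\in[0,\frac13]$. In the last two cases we take
$q=2$ and $s=1$.

We now use~\eqref{eqn:recursion} with $m=\lfloor xn\rfloor$. Since
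$\sum x_l\le1$ and $x\le1/2$, this gives
\begin{equation*}
\Omega(x)\ge x^2\Big(4q+(4-D)\sum_lx_l\Big)\ge x^2(4y-D)\ge\Big(4-\frac D2\Big)x.
\end{equation*}
Hence $D\le D/2$, that is, $D=0$.
\end{proof}

\begin{theorem}\label{thm:large}
For every $\eps>0$ there is $m_0$ such that
\begin{equation*}
(4-\eps)\,mn\le V_{n,m}\le(4m+1)\,n\qquad\text{for all }m\ge m_0\text{ and }n\ge7m.
\end{equation*}
\end{theorem}

\begin{proof}
The upper bound follows from~\eqref{eqn:upper}. Let $y\ge7$ be fixed.
By~\eqref{eqn:sumset}, we can write $y=q+x_1+x_2$ with $q=\lfloor y\rfloor$ and
$x_1,x_2\in G$. Since $2\le q-5$, inequality~\eqref{eqn:recursion} for $W_0$ and
Lemma~\ref{lem:omega} yield
\begin{equation}\label{eqn:fixed_ratio}
W_0(n,m)\ge(4y-o(1))\,m^2\qquad\text{for }n\ge ym,\quad m\to\infty.
\end{equation}

Choose an integer $K\ge7$ with $4K/(K+1)>4-\eps$. If $7\le n/m<K$, we
apply~\eqref{eqn:fixed_ratio} with the largest $y\in\frac1K\Z$ such that
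$y\le n/m$. Only finitely many $y$ occur, and $y\ge\frac K{K+1}\cdot\frac nm$. If
$n/m\ge K$, we apply Corollary~\ref{cor:recursion} with $s=0$ and
$q=\lfloor n/m\rfloor$, and get
\begin{equation*}
W_0(n,m)\ge4q(m-4)^2\ge\frac{4K}{K+1}\Big(1-\frac4m\Big)^2mn.
\end{equation*}
In both cases $W_0(n,m)\ge(4-\eps)mn$ for large $m$, and~\eqref{eqn:VW} completes
the proof.
\end{proof}

\begin{remark}\label{rem:more_ratios}
The same argument with $s=0$ or $s=1$ gives~\eqref{eqn:fixed_ratio} for $y=5$ and
for $y\in6+G$. Hence~\eqref{eqn:upper} is asymptotically exact also when $n/m$
tends to one of these values from above.
\end{remark}

\section{On the sharpness of the B\'ezout bound}\label{sect:balanced}

We return to $\gamma=0$ and consider degrees with small ratio. The next lemma
adapts Harnack's method~\cite{Harnack} of adding a line to a curve and perturbing
the union. The gain in the number of zeros equals the increase of the B\'ezout
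bound $n^2+m^2$.

\begin{lemma}\label{lem:line}
For $n\ge1$ and $m\ge0$ we have
\begin{equation*}
W_0(n+1,m+1)\ge W_0(n,m)+2(n+m+1).
\end{equation*}
\end{lemma}

\begin{proof}
Let $F\in\cP_{n,m}$ have $W_0(n,m)$ non-singular zeros. After a small
perturbation, $p(x)=F(x,x)$ has degree $n+m$ and is coprime to the polynomial
$\conj p$ with conjugate coefficients. In particular, $F$ has no zeros on $\R$.

Let $H$ be a real polynomial of degree $2(n+m+1)$ with only simple real zeros. We
can write $H=ap+b\conj p$ with polynomials $a,b$ of degree at most $n+m+2$. Choose
$g\in\cP_{n+1,m+1}$ with $g(x,x)=i\,(\conj a+b)(x)$. For real $x$ we then have
\begin{equation*}
\im\big(g(x,x)\,\conj{p(x)}\big)=\re\big((ap+b\conj p)(x)\big)=H(x).
\end{equation*}
Consider
\begin{equation*}
F_\eps=\frac{z-\conj z}{2i}\,F+\eps g\in\cP_{n+1,m+1}.
\end{equation*}
The non-singular zeros of $F$ lie off $\R$, and therefore persist in $F_\eps$. For
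$z=x+i\eps y$, the function $\eps^{-1}F_\eps$ converges to $y\,p(x)+g(x,x)$. After
division by $p(x)$, this limit has real part $y+\re(g/p)(x)$ and imaginary part
$H(x)/\abs{p(x)}^2$. It has one non-singular zero for each zero of $H$. Hence
$F_\eps$ has $2(n+m+1)$ further non-singular zeros near $\R$.
\end{proof}

\begin{theorem}\label{thm:balanced}
Let $n>m\ge1$.
\begin{enumerate}
\item If $n\le2m$, then $V_{n,m}=n^2+m^2$.
\item If $n\le3m$, then $n^2+m^2-86m\le V_{n,m}\le n^2+m^2$.
\end{enumerate}
\end{theorem}

\begin{proof}
The upper bounds are~\eqref{eqn:upper}. Let $k=n-m$ and
\begin{equation*}
\Delta(l)=(k+l)^2+l^2-W_0(k+l,l),\qquad l\ge0.
\end{equation*}
By Lemma~\ref{lem:line}, $\Delta$ is non-increasing. By~\eqref{eqn:VW}, it
suffices to bound $\Delta(l)$ for one $l\le m$.

1.\ Here $k\le m$. Let $f\in\cP_{2,1}$ have five non-singular zeros; see
Section~\ref{sect:prelim}. Then $\conj f\in\cP_{1,2}$. The polynomial
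$S_k(f/\eps,\conj f/\eps,1)$ is a linear combination of the products
$f^a\conj f^{\,b}$ with $a+2b\le k$, and so belongs to $\cP_{2k,k}$. By
Lemma~\ref{lem:chebyshev}, it has $k^2$ non-singular zeros near each zero of $f$,
if $\eps>0$ is small. Thus $W_0(2k,k)\ge5k^2$, and $\Delta(k)\le0$.

2.\ Here $l=\lfloor k/2\rfloor\le m$, and $3l\le k+l\le3l+1$. Suppose that
$l\ge5$. We apply Proposition~\ref{prop:gluing} with $s=0$, $M=10$ and $j=l-4$ to
an $f\in\cP_{3,1}$ with ten non-singular zeros. This gives
$W_0(3l,l)\ge10(l-4)^2$, and hence
\begin{equation*}
\Delta(l)\le(3l+1)^2+l^2-10(l-4)^2\le86\,l\le86\,m.
\end{equation*}
For $l\le4$, the trivial estimate $\Delta(l)\le(3l+1)^2+l^2\le86\,m$ suffices.
\end{proof}

Together, our three theorems determine the maximal valence asymptotically for all
ratios $n/m$ outside a bounded interval.

\begin{corollary}\label{cor:all}
As $n\to\infty$,
\begin{equation*}
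V_{n,m}=(1+o(1))\,\min\{\,n^2+m^2,\ (4m+1)n-5m\,\},
\end{equation*}
uniformly for all $m$ with $1\le m\le n/7$ or $n/3\le m<n$.
\end{corollary}

\begin{proof}
For $m\ge n/3$ this follows from Theorem~\ref{thm:balanced}. Let $m\le n/7$ and
$\eps>0$. By Theorem~\ref{thm:large}, there is $m_0$ such that
$V_{n,m}\ge(1-\eps)U_{n,m}$ for $m\ge m_0$. For each of the finitely many
$m<m_0$, the proof of Theorem~\ref{thm:exact} and the monotonicity of $W_0$ give
\begin{equation*}
V_{n,m}\ge W_0\big(m\lfloor n/m\rfloor,m\big)\ge(4m+1)(n-m)-5m
\end{equation*}
for large $n$. The right-hand side is $(1-o(1))\,U_{n,m}$.
\end{proof}

\section{Outlook}

Our results suggest that $V_{n,m}=U_{n,m}$ might hold for all $n>m\ge1$, but two
parts of this statement remain open.

The first is the asymptotic behavior for $3m<n<7m$, apart from the ratios in
Remark~\ref{rem:more_ratios}. This range contains the ratio $n/m=2+\sqrt3$, at
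which the leading terms $n^2+m^2$ and $4mn$ of the two bounds agree. A polynomial
$f\in\cP_{q,1}$ has too few zeros for our method when $q=4$, and too few spare
zeros when $q=5$ or $q=6$.

The second is exact equality when $n>2m$ is not a large multiple of $m$.
Proposition~\ref{prop:gluing} gives up a few degrees in each step. An exact result
would require local models whose leading terms match each other, as
in~\eqref{eqn:tangent}. It would also be of interest to find the smallest
admissible $q_0$ in Theorem~\ref{thm:exact}.

\footnotesize
\begin{thebibliography}{99}

\bibitem{BHJR}
P.~M. Bleher, Y.~Homma, L.~L. Ji, and R.~K.~W. Roeder,
\emph{Counting zeros of harmonic rational functions and its application to
gravitational lensing}, Int. Math. Res. Not. IMRN (2014), pp.~2245--2264.

\bibitem{BF}
B.~Branner and N.~Fagella,
\emph{Quasiconformal Surgery in Holomorphic Dynamics},
Cambridge University Press, Cambridge, 2014.

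\bibitem{Harnack}
A.~Harnack,
\emph{Ueber die Vieltheiligkeit der ebenen algebraischen Curven},
Math. Ann., 10 (1876), pp.~189--198.

\bibitem{HW}
M.~E. Hoffman and W.~D. Withers,
\emph{Generalized Chebyshev polynomials associated with affine Weyl groups},
Trans. Amer. Math. Soc., 308 (1988), pp.~91--104.

\bibitem{KLP}
D.~Khavinson, E.~Lundberg, and S.~Perry,
\emph{On the valence of logharmonic polynomials}, arXiv:2302.04339.

\bibitem{KN}
D.~Khavinson and G.~Neumann,
\emph{On the number of zeros of certain rational harmonic functions},
Proc. Amer. Math. Soc., 134 (2006), pp.~1077--1085.

\bibitem{KS}
D.~Khavinson and G.~\'Swi\k{a}tek,
\emph{On the number of zeros of certain harmonic polynomials},
Proc. Amer. Math. Soc., 131 (2003), pp.~409--414.

\bibitem{Koornwinder}
T.~H. Koornwinder,
\emph{Orthogonal polynomials in two variables which are eigenfunctions of two
algebraically independent partial differential operators. III, IV},
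Indag. Math., 36 (1974), pp.~357--381.

\bibitem{LLL}
S.-Y. Lee, A.~Lerario, and E.~Lundberg,
\emph{Remarks on Wilmshurst's theorem},
Indiana Univ. Math. J., 64 (2015), pp.~1153--1167.

\bibitem{LRZ}
E.~Lundberg, Z.~Rosen, and T.~Zhang,
\emph{On the number of zeros of polyanalytic polynomials}, arXiv:2611.13278.

\bibitem{Milnor}
J.~Milnor,
\emph{Dynamics in One Complex Variable}, 3rd ed.,
Princeton University Press, Princeton, 2006.

\bibitem{Rhie}
S.~H. Rhie,
\emph{$n$-point gravitational lenses with $5(n-1)$ images},
arXiv:astro-ph/0305166.

\bibitem{SZ21}
O.~S\`ete and J.~Zur,
\emph{Number and location of pre-images under harmonic mappings in the plane},
Ann. Fenn. Math., 46 (2021), pp.~225--247.

\bibitem{SZ24}
O.~S\`ete and J.~Zur,
\emph{On the zeros of polyanalytic polynomials}, arXiv:2403.04591.

\bibitem{SheilSmall}
T.~Sheil-Small,
\emph{Complex Polynomials}, Cambridge University Press, Cambridge, 2002.

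\bibitem{Wilmshurst}
A.~S. Wilmshurst,
\emph{The valence of harmonic polynomials},
Proc. Amer. Math. Soc., 126 (1998), pp.~2077--2081.

\end{thebibliography}

\end{document}
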